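\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\gs}{\mathcal{G}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\g}{\mathbf{g}}
\newcommand{\wn}[1]{\|#1\|_{\la}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The wave equation on weakly singular space-times:\\ a proof by scalar estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grant, Mayerhofer and Steinbauer that the wave equation on a weakly singular space-time has unique local solutions in Colombeau's algebra. The estimates of all orders follow from two first order inequalities for scalar functions.
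\end{abstract}

\section{Introduction}

Thin cosmic strings and impulsive gravitational waves are described by metrics which are bounded, but too rough for classical differential geometry. Clarke~\cite{Clarke} proposed to judge such a space-time by asking whether a scalar field still has a well-posed evolution on it. Vickers and Wilson~\cite{VW} answered this question for conical space-times within Colombeau's theory of generalised functions. Grant, Mayerhofer and Steinbauer~\cite[Thm.~3.1]{GMS} then proved local existence and uniqueness for a general class of \emph{weakly singular} metrics.

H\"ormann, Kunzinger and Steinbauer~\cite{HKS} gave a variant of that theorem and a global version. Hanel~\cite{Hanel} treated tensorial equations by energy tensors built from a smooth background connection. He needs no extra conditions on the higher derivatives of the regularised metric, but assumes that its first derivatives are bounded. The reduction to symmetric first order systems in~\cite{HHSS} assumes that first derivatives grow at most logarithmically in the regularisation parameter $\eps$. These two results do not contain that of~\cite{GMS}, where first derivatives may be of size $1/\eps$.

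This size is the difficulty. If the equation is differentiated in a coordinate direction, a coefficient of size $1/\eps$ appears at top order, and the resulting bound $e^{C/\eps}$ is useless. In~\cite{GMS} the remedy is to differentiate covariantly. This calls for an energy tensor of each order, a comparison of covariant and ordinary Sobolev norms, and, through the Ricci identities, bounds for all covariant derivatives of the curvature.

In this paper we avoid these constructions. We apply the ordinary scalar energy inequality to $\xi^ku$, where $\xi$ is the normal vector field of the time slices. The hypotheses say that the principal part of $[\Box,\xi]$ is bounded, so no large coefficient appears at top order. A second inequality, obtained by integrating $\vp\Box\vp$ by parts, exchanges arbitrary derivatives for $\xi$, one at a time. Of every other commutator we need to know only the order. The proof uses neither the growth rates which~\cite{GMS} impose on the derivatives of the metric nor their causality condition.

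The tools are classical. Commuting with a time-like vector field and recovering the other derivatives by ellipticity is standard for smooth metrics; see Dafermos and Rodnianski~\cite[Sec.~3.2.3, Apps.~D, E]{DR}. Our second inequality is the familiar Lagrangian identity, used as in Caccioppoli's inequality, and weights with a large parameter are a well-known substitute for Gronwall's lemma (cf.~\cite[Chs.~23, 24]{Hor}). Our contribution is to combine them so that the top order constants do not depend on $\eps$.

Sections~\ref{prereq} and~\ref{main} contain the setting and the theorem. The two scalar inequalities are proved in Section~\ref{eint} and the higher order estimate in Section~\ref{est}. Section~\ref{aux} deals with the initial data, and Section~\ref{pf} completes the proof. Beyond calculus, we quote only the Sobolev embedding theorem and the solvability of the wave equation for a smooth metric.

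\section{Prerequisites}
\label{prereq}

\subsection{Generalised functions}

We follow~\cite[Sec.~3.2]{GKOS}. A net of numbers indexed by $\eps\in(0,1]$ is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$ as $\eps\to0$, and \emph{negligible} if it is $O(\eps^q)$ for every $q$. A net of smooth functions on a manifold $M$ is moderate resp.\ negligible if the supremum of each of its derivatives over each compact subset of a chart is so. The special Colombeau algebra $\gs(M)$ consists of the moderate nets modulo the negligible ones. Products, derivatives and restrictions to submanifolds are defined on representatives.

A \emph{generalised space-time} $(M,\g)$ is given by a moderate net $(\g_\eps)_\eps$ of smooth Lorentzian metrics, modulo negligible nets, such that $|\det\g_\eps|$ is locally bounded below by a power of $\eps$. The inverse metrics and the coefficients of the wave operators $\Box^\eps$ are then moderate, and change by negligible nets with the representative. Hence $\Box$ is a well-defined operator on $\gs(M)$. We use the signature $(-,+,\dots,+)$ and allow any dimension $n+1$.

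\subsection{Weakly singular metrics}
\label{class}

Let $U\subseteq M$ be open and relatively compact, and let $t\in\Cinf(U)$ satisfy
\begin{equation}\label{time}
\nu_\eps:=-\g_\eps^{-1}(dt,dt)\ge M_0^{-2}\qquad\text{on $U$}
\end{equation}
for some constant $M_0>0$ and all small $\eps$. Put $\Sigma:=\{t=0\}$ and
\[
\xi_\eps:=-\g_\eps^{-1}(dt,\cdot),\qquad \widehat\xi_\eps:=\nu_\eps^{-1/2}\xi_\eps .
\]
Thus $\widehat\xi_\eps$ is the unit normal of the level sets of $t$, and $\xi_\eps t=\nu_\eps$. In~\cite{GMS} the metric is called \emph{weakly singular} if it has the following properties.
\begin{enumerate}
\item[(A)] For each $k\ge0$, the derivatives of order $k$ of $\g_\eps$ and $\g_\eps^{-1}$ are $O(\eps^{-k})$ on compact subsets of $U$.
\item[(B)] $\nabla^\eps\xi_\eps=O(1)$ on compact subsets of $U$, where $\nabla^\eps$ is the Levi-Civita connection of $\g_\eps$.
\item[(C)] For each $\g_\eps$, the hypersurface $\Sigma$ is past compact and is the boundary of its closed future. For small $\eps$ these futures contain a common non-empty open set.
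\end{enumerate}
We shall use only (B) and the case $k=0$ of (A), that is,
\begin{enumerate}
\item[(A$_0$)] $\g_\eps$ and $\g_\eps^{-1}$ are $O(1)$ on compact subsets of $U$.
\end{enumerate}

\section{The main result}
\label{main}

Given $v,w\in\gs(\Sigma)$, consider the Cauchy problem
\begin{equation}\label{ivp}
\Box u=0,\qquad u|_\Sigma=v,\qquad \widehat\xi u|_\Sigma=w .
\end{equation}

\begin{theorem}[Local existence and uniqueness]\label{thm}
Let $(M,\g)$ be a generalised space-time satisfying \eqref{time}, {\rm(A$_0$)} and {\rm(B)}; in particular, $\g$ may be any weakly singular metric. Then every $p\in\Sigma$ has an open neighbourhood $V$ such that, for all $v,w\in\gs(\Sigma)$, problem~\eqref{ivp} has exactly one solution in $\gs(V)$.
\end{theorem}

We fix the notation for the proof. From now on $\eps$ is small and is usually omitted as an index. Since the equation has real coefficients, we may take all functions to be real. Choose coordinates $(t,x)=(x^0,x^1,\dots,x^n)$ centred at $p$ and a closed coordinate ball $B\subset U$ about $p$. We write $|\cdot|$ for Euclidean norms of components, $\pa\vp$ for the tuple of all $n+1$ partial derivatives, $\nabla\vp$ for the $\g$-gradient, and $\langle\cdot,\cdot\rangle$ for $\g$. With $\rho:=|\det (g_{ab})|^{1/2}$, the hypotheses give
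\begin{equation}\label{bounds}
g_{ab},\quad g^{ab},\quad \xi^a,\quad \nabla_a\xi^b,\quad \nu^{\pm1},\quad \rho^{\pm1}\ =\ O(1)\qquad\text{on $B$.}
\end{equation}
Consequently there is a constant $c>0$, independent of $\eps$, such that on $B$
\begin{equation}\label{pos}
\nu\ge c\qquad\text{and}\qquad 2(\xi\vp)^2+\nu\langle\nabla\vp,\nabla\vp\rangle\ge c\,|\pa\vp|^2 .
\end{equation}
Indeed, in an orthonormal frame containing $\widehat\xi$, this quadratic form in $d\vp$ is $\nu$ times the sum of the squares of the components. Its coordinate matrix is therefore positive definite with determinant $\nu^{n+1}\rho^{-2}$. The entries are bounded and the determinant is bounded below, so the least eigenvalue is bounded below.

The neighbourhood in the theorem will be the smaller of the two lenses
\[
V:=\{|t|+|x|^2<r\},\qquad W:=\{|t|+|x|^2<2r\}\subset B .
\]
Here $r\in(0,1)$ is small in terms of the bounds~\eqref{bounds} alone. Its smallness is used in the proof of Lemma~\ref{basic} and in Step~1 of Section~\ref{pf}.

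\section{Weighted energy integrals}
\label{eint}

For $0<s<r$ let
\[
\psi:=s-t-|x|^2,\qquad L=L_s:=\{t\ge0,\ \psi\ge0\},\qquad S:=L\cap\Sigma .
\]
The set $L$ is a compact convex subset of $V$. We have $0\le\psi\le1$ on $L$, and $\psi=0$ on $\pa L\setminus S$.

\begin{definition}[Weighted norms]
For $\la\ge1$ and $\vp\in\Cinf(V)$ we set, with $d\mu:=\rho\,dt\,dx$,
\[
\wn{\vp}^2:=\int_L\psi^{2\la}|\vp|^2\,d\mu,\qquad |\vp|_S:=\sup_S\big(|\vp|+|\pa\vp|\big).
\]
\end{definition}

The norms of $L^2(L)$ and $H^k(L)$ are the usual ones of the chart, so $\wn{\vp}\le C\|\vp\|_{L^2(L)}$. Here and below, $C$ and $N$ denote constants which may change from line to line, but \emph{never depend on $\eps$, on $\la$ or on the function being estimated}.

For a smooth vector field $J$, the divergence theorem applied to $\psi^{2\la}J$ gives
\begin{equation}\label{div}
\int_L\big(\psi^{2\la}\dv J+2\la\,\psi^{2\la-1}J\psi\big)\,d\mu=-\int_S\psi^{2\la}J^0\rho\,dx\le C\sup_S|J| .
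\end{equation}
We use this for two choices of $J$.

\begin{lemma}[Two scalar inequalities]\label{basic}
There is $\la_0\ge1$, independent of $\eps$, such that for all $\la\ge\la_0$ and all $\vp\in\Cinf(V)$
\begin{align}
\wn{\vp}+\wn{\pa\vp}&\le\frac C\la\,\wn{\Box\vp}+C|\vp|_S, \label{energy}\\
\wn{\pa\vp}^2&\le C\wn{\xi\vp}^2+C\|\vp\|_{L^2(L)}\big(\wn{\Box\vp}+\la\wn{\pa\vp}\big)+C|\vp|_S^2 . \label{exchange}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{energy}, put $e:=\vp^2+|\pa\vp|^2$ and take the energy current
\[
J:=2(\xi\vp)\nabla\vp-\big(\langle\nabla\vp,\nabla\vp\rangle+\vp^2\big)\xi .
\]
In its divergence the two terms $\pm2\xi^a\nabla^b\vp\,\nabla_a\nabla_b\vp$ cancel, leaving
\[
\dv J=2(\xi\vp)(\Box\vp-\vp)+2(\nabla^a\xi^b)\,\pa_a\vp\,\pa_b\vp-\big(\langle\nabla\vp,\nabla\vp\rangle+\vp^2\big)\dv\xi .
\]
By \eqref{bounds}, $|J|\le Ce$ and $|\dv J|\le C|\pa\vp||\Box\vp|+Ce$. Since $(\nabla\vp)^0=-\xi\vp$ and $\xi^0=\nu$, we get from \eqref{pos}
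\[
-J^0=2(\xi\vp)^2+\nu\langle\nabla\vp,\nabla\vp\rangle+\nu\vp^2\ge ce .
\]
As $r$ is small, it follows that $J\psi=-J^0-2\sum_{i\ge1} x^iJ^i\ge(c-C\sqrt r)\,e\ge ce/2$. Let $E^2:=\wn\vp^2+\wn{\pa\vp}^2$. Then \eqref{div} and $\psi^{2\la-1}\ge\psi^{2\la}$ yield
\[
c\la E^2\le CE\,\wn{\Box\vp}+CE^2+C|\vp|_S^2 .
\]
For $\la\ge2C/c$ the term $CE^2$ is absorbed on the left, and \eqref{energy} follows.

For \eqref{exchange}, take $J:=\vp\nabla\vp$, so that $\dv J=\langle\nabla\vp,\nabla\vp\rangle+\vp\Box\vp$. Since $\psi^{2\la}\le\psi^{2\la-1}\le\psi^\la$, \eqref{div} and the Cauchy--Schwarz inequality give
\[
\int_L\psi^{2\la}\langle\nabla\vp,\nabla\vp\rangle\,d\mu\le C\|\vp\|_{L^2(L)}\big(\wn{\Box\vp}+\la\wn{\pa\vp}\big)+C|\vp|_S^2 .
\]
It remains to insert $\langle\nabla\vp,\nabla\vp\rangle\ge C^{-1}|\pa\vp|^2-C(\xi\vp)^2$, which follows from \eqref{pos} on dividing by $\nu$.
\end{proof}

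\section{Higher order estimates}
\label{est}

The following estimate gains one derivative at the cost of a power of $\eps$.

\begin{proposition}[Gain of one derivative]\label{gain}
For $k\ge1$ and $0<s<r$ there are $\la$ and $N$ such that, for all small $\eps$ and all $u\in\Cinf(V)$,
\[
\max_{|\alpha|=k+1}\wn{\pa^\alpha u}\le\eps^{-N}R,\qquad\text{where}\quad
R:=\|u\|_{H^k(L)}+\|\Box u\|_{H^k(L)}+\sum_{|\alpha|\le k}|\pa^\alpha u|_S .
\]
\end{proposition}

We first record the consequence that will be needed for the theorem.

\begin{corollary}\label{cor}
Let $(u_\eps)_\eps$ be a net in $\Cinf(V)$. Suppose that $(\Box^\eps u_\eps)_\eps$ on $V$, and all the nets $(\pa^\alpha u_\eps|_\Sigma)_\eps$ on $\Sigma\cap V$, are moderate resp.\ negligible. Then $(u_\eps)_\eps$ is moderate resp.\ negligible on $V$.
\end{corollary}

\begin{proof}
We claim that $\|u_\eps\|_{H^k(L_s)}$ is moderate resp.\ negligible for all $k\ge1$ and all $s<r$. If $s'<s$, then $\psi\ge s-s'$ on $L_{s'}$, so
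\begin{equation}\label{unweight}
\|\vp\|_{L^2(L_{s'})}\le C(s-s')^{-\la}\wn\vp .
\end{equation}
Thus the case $k=1$ follows from \eqref{energy} with $\la=\la_0$, and Proposition~\ref{gain} leads from $k$ to $k+1$. Sobolev embedding on the fixed convex set $L_s$ now gives the same asymptotics for $\sup_{L_s}|\pa^\alpha u_\eps|$. The bounds~\eqref{bounds} are unchanged when $t$ is replaced by $-t$, so this also holds on the mirror image of $L_s$. Every compact subset of $V$ lies in the union of some $L_s$ and its mirror image.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gain}]
Let $\la\ge\la_0$ and put
\[
a_j:=\max_{|\alpha|=k+1-j}\wn{\pa^\alpha\xi^ju},\qquad 0\le j\le k,
\]
where $\xi^j$ now denotes the $j$-th power of the operator $\xi$. We have to bound $a_0$. We shall show that, up to terms containing $R$, each $a_j$ is bounded by $Ca_{j+1}$, while $a_k$ is bounded by $Ca_0/\la$.

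All differential operators below are scalar and have moderate coefficients. The commutator of two such operators, of orders $l$ and $m$, is another one, of order at most $l+m-1$. By the definitions of $R$ and $a_0$, such an operator $P$ satisfies
\begin{align}
\|Pu\|_{L^2(L)}+\|P\Box u\|_{L^2(L)}+|Pu|_S&\le\eps^{-N}R&&\text{if $P$ has order $\le k$,}\label{low}\\
\wn{Pu}&\le\eps^{-N}a_0+\eps^{-N}R&&\text{if $P$ has order $\le k+1$.}\label{top}
\end{align}
If the coefficients of order $k+1$ are $O(1)$, the term $\eps^{-N}a_0$ in \eqref{top} may be replaced by $Ca_0$.

We begin with $a_k$. As $\Box=g^{ab}\pa_a\pa_b+(\text{first order terms})$, the coefficient of $\pa_a\pa_b$ in $[\Box,\xi]$ is
\[
g^{ac}\pa_c\xi^b+g^{bc}\pa_c\xi^a-\xi^c\pa_cg^{ab}=-(\mathscr L_\xi\g^{-1})^{ab}=\nabla^a\xi^b+\nabla^b\xi^a ,
\]
which is $O(1)$ by \eqref{bounds}. Principal symbols multiply under composition. Hence
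\[
[\Box,\xi^k]=\sum_{j=0}^{k-1}\xi^j\,[\Box,\xi]\,\xi^{k-1-j}
\]
has order at most $k+1$, and its coefficients of that order are $O(1)$. Writing $\Box\xi^ku=\xi^k\Box u+[\Box,\xi^k]u$, we obtain $\wn{\Box\xi^ku}\le Ca_0+\eps^{-N}R$. Therefore \eqref{energy}, applied to $\vp=\xi^ku$, gives
\begin{equation}\label{last}
a_k\le\frac C\la\,a_0+\eps^{-N}R .
\end{equation}

Next let $0\le j<k$ and $|\beta|=k-j$. We apply \eqref{exchange} to $\vp=Pu$, where $P:=\pa^\beta\xi^j$ has order $k$. We have
\[
\xi\vp=\pa^\beta\xi^{j+1}u+[\xi,P]u,\qquad \Box\vp=P\Box u+[\Box,P]u ,
\]
and the two commutators have orders at most $k$ and $k+1$. So \eqref{low} and \eqref{top} give
\[
\wn{\xi\vp}\le a_{j+1}+\eps^{-N}R,\qquad
\|\vp\|_{L^2(L)}+|\vp|_S\le\eps^{-N}R,\qquad
\wn{\Box\vp}+\wn{\pa\vp}\le\eps^{-N}(a_0+R).
\]
Inserting these bounds into \eqref{exchange} and taking the maximum over $\beta$, we find
\begin{equation}\label{chain}
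a_j^2\le Ca_{j+1}^2+\la\eps^{-N}R\,(a_0+R).
\end{equation}
The large coefficients of $[\Box,P]$ do no harm here, because they multiply $Ra_0$ and not $a_0^2$.

Finally, we use \eqref{chain} for $j=0,\dots,k-1$ and then \eqref{last}. This yields
\[
a_0^2\le\frac{C}{\la^2}\,a_0^2+\la\eps^{-N}R\,(a_0+R).
\]
Fix $\la\ge\la_0$ with $\la^2\ge2C$; this choice is independent of $\eps$. Then $a_0^2\le2\la\eps^{-N}R(a_0+R)$, so that either $a_0\le R$ or $a_0\le4\la\eps^{-N}R$.
\end{proof}

\section{An auxiliary estimate}
\label{aux}

To apply Corollary~\ref{cor} we need all derivatives on $\Sigma$. They are obtained from the equation in the usual way, as in~\cite[Sec.~6]{GMS}.

\begin{lemma}[Derivatives on the initial surface]\label{jets}
Let $(u_\eps)_\eps$ be a net in $\Cinf(V)$. If $(\Box^\eps u_\eps)_\eps$, $(u_\eps|_\Sigma)_\eps$ and $(\widehat\xi_\eps u_\eps|_\Sigma)_\eps$ are moderate resp.\ negligible, then so is $(\pa^\alpha u_\eps|_\Sigma)_\eps$ for every $\alpha$.
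\end{lemma}

\begin{proof}
Tangential derivatives preserve both properties, so it suffices to treat $\pa_t^mu|_\Sigma$. Since $\xi t=\nu=-g^{00}$, and powers of $\nu$ are moderate by \eqref{time}, we have
\[
\pa_tu=\nu^{-1/2}\,\widehat\xi u+P_1u,\qquad \pa_t^2u=-\nu^{-1}\Box u+P_2u .
\]
Here $P_1$ and $P_2$ have moderate coefficients, $P_1$ contains no $t$-derivative, and each term of $P_2$ contains at most one. The first formula settles $m=1$. The second, differentiated $m-2$ times in $t$, settles $m\ge2$ by induction.
\end{proof}

\section{Proof of the main theorem}
\label{pf}

We use the following classical result~\cite[Thms.~1.3.10 and 3.2.11]{BGP}. \emph{Let a smooth space-like hypersurface in a smooth, connected, time-oriented Lorentzian manifold be met exactly once by every inextendible time-like curve. Then $\Box u=0$ has a smooth solution on the whole manifold with any prescribed smooth, compactly supported value and unit normal derivative on the hypersurface.}

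\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: Smooth solutions on a common domain.} We check that the classical result applies to $\Sigma\cap W$ in $(W,\g_\eps)$, time-oriented by $\xi_\eps$. By \eqref{bounds} there is $\delta>0$, independent of $\eps$, such that $dt+\eta_i\,dx^i$ is time-like on $B$ whenever $|\eta|\le\delta$. None of these covectors vanishes on a time-like vector. Hence every time-like curve can be parametrised by $t$, and then $|dx/dt|<1/\delta$. We take $r$ so small that $2\sqrt{2r}<\delta$. Then $|t|+|x|^2$ decreases when such a curve in $W$ is followed towards $t=0$. In that direction the curve is Lipschitz and stays in a compact subset of $W$, so it either reaches $\Sigma$ or has an endpoint in $W$. An inextendible time-like curve therefore meets $\Sigma$, and it does so only once because $t$ is strictly monotone along it.

Choose $\chi\in\Cinf_c(\Sigma\cap W)$ equal to $1$ on $\Sigma\cap V$, and representatives $(v_\eps)_\eps$, $(w_\eps)_\eps$ of the data. For small $\eps$ we obtain $u_\eps\in\Cinf(W)$ with
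\[
\Box^\eps u_\eps=0,\qquad u_\eps|_\Sigma=\chi v_\eps,\qquad\widehat\xi_\eps u_\eps|_\Sigma=\chi w_\eps .
\]
For the remaining $\eps$ put $u_\eps:=0$.

\medskip\noindent
\emph{Step 2: Existence.} By Lemma~\ref{jets} and Corollary~\ref{cor}, the net $(u_\eps)_\eps$ is moderate on $V$. Its class in $\gs(V)$ solves \eqref{ivp}.

\medskip\noindent
\emph{Step 3: Uniqueness.} Let $(z_\eps)_\eps$ represent the difference of two solutions in $\gs(V)$. The operators in \eqref{ivp} are well defined on $\gs(V)$, so we may evaluate them with our chosen representative of $\g$. Thus $(\Box^\eps z_\eps)_\eps$, $(z_\eps|_\Sigma)_\eps$ and $(\widehat\xi_\eps z_\eps|_\Sigma)_\eps$ are negligible. By Lemma~\ref{jets} and Corollary~\ref{cor}, so is $(z_\eps)_\eps$.
\end{proof}

\section{Conclusion}

We have obtained the theorem of~\cite{GMS}, on a two-sided neighbourhood of $p$, from two applications of the divergence theorem and one explicit commutator. Uniform bounds were needed only for the metric, its inverse, $1/\nu$ and $\nabla\xi$. For all other coefficients moderateness was enough, and this is part of the definition of a generalised metric.

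It is remarked at the end of~\cite{GMS} that logarithmic growth may be allowed in the hypotheses. For Condition~(B) this can be read off from the proof above. If (A$_0$) holds and $\nabla^\eps\xi_\eps=O(\log(1/\eps))$, then $\la_0$ and the constant in \eqref{last} acquire a factor $\log(1/\eps)$. One then takes $\la$ to be a large multiple of $\log(1/\eps)$, depending on $k$. The factor $(s-s')^{-\la}$ in \eqref{unweight} is a fixed power of $1/\eps$, so Corollary~\ref{cor} and Theorem~\ref{thm} remain true.

\end{document}
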